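\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}

\title{A short proof of the $n-O(\log n/\log\log n)$ bound\\ for transversals in Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transversal in a Latin square is a set of cells with distinct rows, distinct columns and distinct symbols. Keevash, Pokrovskiy, Sudakov and Yepremyan proved that every Latin square of order $n$ has a transversal with $n-O(\log n/\log\log n)$ cells. We give a short, self-contained proof of their theorem. It does not use the semi-random method, and Markov's inequality is the only tail bound it needs. By counting walks in a switching graph, we obtain a nearly sharp lower bound on the number of almost full transversals. Comparison with a weighted upper bound shows that a uniformly random one is evenly distributed over the square, and this is enough to enlarge it one cell at a time.
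\end{abstract}

\section{Introduction}

Fill an $n\times n$ grid with $n$ symbols so that no row or column contains a symbol twice. The result is a \emph{Latin square} of order $n$. A \emph{transversal} of order $t$ consists of $t$ cells which lie in different rows, lie in different columns and carry different symbols. It is \emph{full} if $t=n$. Transversals have been studied since Euler's work on orthogonal squares; see~\cite{survey} for a recent survey. For even $n$ the addition table of $\mathbb Z_n$ has no full transversal, and the central conjecture in the area, due to Ryser, Brualdi and Stein~\cite{Ryser,Brualdi,Stein}, predicts that nothing worse can happen.

\begin{conjecture}\label{conj:RBS}
A Latin square of order $n$ always has a transversal of order $n-1$, and it has a full transversal when $n$ is odd.
\end{conjecture}

After linear bounds of Koksma~\cite{Koksma} and Drake~\cite{Drake}, transversals of order $n-\sqrt n$ were found by Brouwer, de Vries and Wieringa~\cite{BVW} and by Woolbright~\cite{Woolbright}. An argument of Shor~\cite{Shor}, later corrected by Hatami and Shor~\cite{HS}, reduced the error term to $O(\log^2 n)$. In 2020 Keevash, Pokrovskiy, Sudakov and Yepremyan~\cite{KPSY} obtained the following improvement.

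\begin{theorem}\label{thm:main}
For some absolute constant $C$, all Latin squares of order $n\ge 3$ have a transversal of order at least $n-C\frac{\log n}{\log\log n}$.
\end{theorem}

Montgomery~\cite{Montgomery} has since proved the first half of Conjecture~\ref{conj:RBS} for large $n$, by a much longer argument which combines absorption with the semi-random method. To our knowledge, the original proof of Theorem~\ref{thm:main} has remained the simplest. It passes through a theorem on pseudorandom coloured graphs, and relies on a quantitative form of R\"odl's nibble~\cite{Rodl} imported from~\cite{MPS}, together with the inequalities of Chernoff, Azuma and Talagrand.

In this paper we prove Theorem~\ref{thm:main} from first principles, with none of these tools. We do not treat the further applications in~\cite{KPSY} to Latin arrays and Steiner triple systems.

\subsection{Proof ideas}

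\subsubsection*{Rainbow matchings}

Regard the rows and columns of a Latin square as the two sides of $K_{n,n}$, and colour each edge by the symbol in the corresponding cell. This is a proper edge-colouring with $n$ colours, and transversals become \emph{rainbow} matchings, that is, matchings without a repeated colour. Theorem~\ref{thm:main} follows from the next statement, since the finitely many remaining values of $n$ can be handled by increasing $C$.

\begin{theorem}\label{thm:rainbow}
Let $n$ be sufficiently large. If $K_{n,n}$ is properly edge-coloured with $n$ colours, then it contains a rainbow matching with at least $n-2001\frac{\log n}{\log\log n}$ edges.
\end{theorem}

\subsubsection*{Counting and expansion}

As in~\cite{KPSY}, we start from a random-looking, almost perfect rainbow matching and improve it by short switchings. There the initial matching is built by a random process, and one has to control the graph that the process leaves behind. Here we choose it uniformly from all rainbow matchings of the right size. The proof has three steps.

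\begin{itemize}
\item[(S1)] A uniformly random rainbow matching $M$ with $n-\lceil n^{0.9}\rceil$ edges is exponentially unlikely to contain much more than its share of any fixed set of edges. This follows from two counting estimates which agree up to a factor $e^{n^{0.98}}$ (Section~\ref{sec:count}).
\item[(S2)] For a suitable $M$, every perfect matching $P$ close to $M$ expands. So if $P$ misses enough colours, then almost every edge of $P$ lies on a short alternating cycle whose new edges have distinct missing colours (Section~\ref{sec:expand}).
\item[(S3)] Such a $P$ can be given an extra colour. We remove an edge with a repeated colour by switching along a random alternating $6$-cycle, and use (S2) to release the three colours that this requires (Section~\ref{sec:final}).
\end{itemize}

The main new ingredient is the proof of the lower bound in (S1). Bounds of this kind are known from the nibble and the random greedy process~\cite{AK,GJKKL}, and Lee~\cite{Lee} has recently counted the transversals of all orders much more precisely than we need. We have not seen the argument by walks (Lemma~\ref{lem:lower}) before. It uses alternating walks of the type found in~\cite{BVW,Woolbright}, and the idea behind Kac's return time formula~\cite{Kac}. The upper bound in (S1) is a version of the random ordering argument of Radhakrishnan~\cite{Rad}, which Glebov and Luria~\cite{GL} applied to transversals. Comparing a uniformly random design with a greedy one is an idea used by Kwan~\cite{Kwan}.

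Steps (S2) and (S3) are streamlined versions of arguments in~\cite{KPSY}. Three ideas come from that paper: taking a union bound only over small sets which witness expansion, passing from large sets to single vertices by repeated pigeonholing, and releasing colours along alternating cycles. Measuring progress by the number of colours on a perfect matching goes back to Shor~\cite{Shor}.

\section{Preliminaries}

From now on $n$ is sufficiently large and logarithms are natural. We fix a proper $n$-edge-colouring of $K_{n,n}$ with sides $X$ and $Y$. Thus each vertex meets exactly one edge of each colour. Put
\[
m=n-\lceil n^{0.9}\rceil,\qquad
d=\left\lceil \frac{1000\log n}{\log\log n}\right\rceil,\qquad
b=\left\lfloor \frac{d^{1/3}}{2}\right\rfloor,\qquad
\ell=2\left\lceil\frac{\log n}{\log b}\right\rceil+2 .
\]
As $\log b=(1/3+o(1))\log\log n$, we have $\ell=(6+o(1))\log n/\log\log n$, and hence
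\begin{equation}\label{eq:ell}
8\ell+6\le d/20 .
\end{equation}

Let $\M_i$ be the family of rainbow matchings with $i$ edges. A vertex or colour is \emph{free} for a rainbow matching $M$ if $M$ does not use it. An edge is \emph{free} if its two ends and its colour are all free, that is, if it can be added to $M$. For a set $D$ of colours and a set $S$ of vertices, $N_D(S)$ is the set of vertices joined to $S$ by an edge with colour in $D$.

We need the following case of the Blakley--Roy inequality~\cite{BR}. We include its standard proof (compare~\cite{AHL}).

\begin{lemma}\label{lem:walks}
For every integer $t\ge0$, a graph with $N$ vertices and average degree $\delta$ has at least $N\delta^t$ walks of length $t$.
\end{lemma}

\begin{proof}
We may assume that $t\ge1$ and $\delta>0$. Run a simple random walk $v_0,\dots,v_t$ from the stationary distribution $\Prob(v_0=v)=\deg(v)/(N\delta)$. Each walk has probability $1/Z$, where $Z=N\delta\prod_{j=1}^{t-1}\deg(v_j)$, so the number of walks is $\E Z\ge\exp(\E\log Z)$. Finally, $\E\log\deg(v_j)=\frac1{N\delta}\sum_v\deg(v)\log\deg(v)\ge\log\delta$ by the convexity of $x\log x$.
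\end{proof}

\section{Random rainbow matchings}\label{sec:count}

The aim of this section is the following tail bound.

\begin{lemma}\label{lem:tail}
The family $\M_m$ is non-empty. If $M\in\M_m$ is uniformly random, then for every set $E$ of edges and every $h>0$,
\[
\Prob\big(|M\cap E|\ge 1.1|E|/n+11h\big)\le \exp(n^{0.98}-h).
\]
\end{lemma}

One expects a typical member of $\M_i$ to have about $(n-i)^3/n$ free edges, and therefore $|\M_m|$ to be about
\[
\Lambda=\frac1{m!}\prod_{i=0}^{m-1}\frac{(n-i)^3}{n}.
\]
We prove a lower and an upper bound of this form. For the lower bound, we move a free vertex around by switchings. If free edges were rare, then such moves could usually be continued for a long time. However, alternating walks from the free vertices soon run out of room.

\begin{lemma}\label{lem:lower}
Let $0\le i<m$ and $k=n-i$. Then $\displaystyle (i+1)|\M_{i+1}|\ge\frac{k^3}{n+n^{0.6}}\,|\M_i|$.
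\end{lemma}

\begin{proof}
We may assume that $\M_i$ is non-empty. Define $\rho$ by $(i+1)|\M_{i+1}|=\rho k^2|\M_i|$, so that a member of $\M_i$ has $\rho k^2$ free edges on average. We must show that $\rho\ge\rho_0:=k/(n+n^{0.6})$.

Define a graph $\Gamma$ whose vertices are the $k|\M_i|$ pairs $(M,x)$ with $M\in\M_i$ and $x\in X$ free for $M$. Given such a pair, consider each of the $k$ edges $xy$ with a free colour. Either $xy$ is a free edge, or $y$ lies on an edge $x'y\in M$. In the second case we join $(M,x)$ to $(M-x'y+xy,\,x')$, and call this a step \emph{through} $y$. The colour of $x'y$ is free for the new matching, so the step can be reversed and $\Gamma$ is undirected. The degree of $(M,x)$ is $k$ minus the number of free edges at $x$. Hence $\Gamma$ has maximum degree at most $k$ and average degree $k(1-\rho)$.

Fix $M\in\M_i$. Let $a_t(M)$ count the walks $x_0y_1x_1\dots y_tx_t$ in $K_{n,n}$ in which $x_0\in X$ is free, each edge $x_{j-1}y_j$ has a free colour, and each edge $y_jx_j$ belongs to $M$. We claim that
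\begin{equation}\label{eq:kac}
\sum_{t\ge0}\frac{a_t(M)}{k^t}\le n .
\end{equation}
Start at any $x\in X$ and move at random as follows. If the current vertex of $X$ is free, stop. Otherwise follow its edge of $M$ to $Y$, and return to $X$ along the edge of a uniformly random free colour. Each walk counted by $a_t(M)$ which ends at $x$ is, read backwards, the complete trajectory with probability $k^{-t}$. These events are disjoint, and summing over $x$ gives~\eqref{eq:kac}.

Now consider the walks of length $t$ in $\Gamma$ which start at a pair $(M,x_0)$, with $M$ still fixed and $x_0$ arbitrary. Let the $j$th step go through $y_j$ and arrive at $(M_j,x_j)$. Call this step \emph{bad} if the colour of $x_{j-1}y_j$ is used by $M$, or if $y_j\in\{y_1,\dots,y_{j-1}\}$. The first $j-1$ steps remove at most $j-1$ edges of $M$, so at most $2(j-1)$ choices for the $j$th step are bad. Thus at most $k\cdot k^{t-1}\sum_{j\le t}2(j-1)\le t^2k^t$ of the walks have a bad step. If no step is bad, then $y_jx_j\in M$ for all $j$, because the earlier steps did not change the edge at $y_j$. So $x_0y_1x_1\dots y_tx_t$ is counted by $a_t(M)$, and it determines the walk in $\Gamma$. Summing over $M$ and applying Lemma~\ref{lem:walks}, we get
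\[
k|\M_i|\cdot k^t(1-\rho)^t\le\sum_{M\in\M_i}\big(a_t(M)+t^2k^t\big).
\]
Divide by $k^t|\M_i|$ and sum over $0\le t<T:=\lceil n^{0.2}\rceil$. By~\eqref{eq:kac},
\[
k\sum_{t=0}^{T-1}(1-\rho)^t\le n+\frac{T^3}{3}\le n+\frac{n^{0.6}}2 .
\]
If $\rho<\rho_0$, then the left side is at least $(k/\rho_0)(1-e^{-\rho_0T})$. Since $\rho_0T\ge n^{0.1}/2$, this equals $n+n^{0.6}-o(1)$, a contradiction.
\end{proof}

For the upper bound we allow weights on the edges.

\begin{lemma}\label{lem:upper}
Give each edge $e$ a weight $w(e)\in[1,2]$. Let $W$ be the total weight, and write $w(M)=\prod_{e\in M}w(e)$. Then
\[
\sum_{M\in\M_m}w(M)\le\Lambda\,(W/n^2)^m\exp(3n^{0.97}\log n).
\]
\end{lemma}

\begin{proof}
Fix $M\in\M_m$ and list its edges $e_1,\dots,e_m$ in a uniformly random order. For $0\le i<m$, let $Q_i>0$ be the total weight of the edges which are free for $\{e_1,\dots,e_i\}$.

At most $4(n-m)n$ edges belong to $M$ or have an end or colour which is free for $M$. Their total weight is at most $n^{1.91}\le Wr^3/n^3$, where $r=n^{0.97}$. For any other edge, the two ends and the colour are used by three different edges of $M$. It contributes to $Q_i$ only if all three come after position $i$, which has probability at most $(1-i/m)^3\le(1-i/n)^3$. Therefore
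\begin{equation}\label{eq:Q}
\E Q_i\le W\,\frac{(n-i)^3+r^3}{n^3}\le\frac W{n^2}\cdot\frac{(n-i)^3}{n}\cdot\exp\Big(\frac{3r}{n-i}\Big).
\end{equation}

Now grow a rainbow matching from the empty set by repeatedly adding a free edge, chosen with probability proportional to its weight. Stop after $m$ steps or when no edge is free. Summing over the orders of $M$, we see that the result is $M$ with probability
\[
m!\,w(M)\,\E\prod_{i<m}\frac1{Q_i}\ \ge\ \frac{m!\,w(M)}{\prod_{i<m}\E Q_i}\ \ge\ \frac{w(M)}{\Lambda\,(W/n^2)^m\exp(3r\log n)} .
\]
The first inequality is Jensen's, applied to the convex function $1/(q_0\cdots q_{m-1})$ of positive variables. The second follows from~\eqref{eq:Q} and $\sum_{i<m}1/(n-i)\le\log n$. These probabilities sum to at most $1$ over $M\in\M_m$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
As $|\M_0|=1$, Lemma~\ref{lem:lower} gives $|\M_m|\ge\Lambda(1+n^{-0.4})^{-m}\ge\Lambda\exp(-n^{0.6})>0$. Apply Lemma~\ref{lem:upper} with weight $1.1$ on $E$ and weight $1$ elsewhere. Then $W/n^2=1+0.1|E|/n^2$, so dividing by $|\M_m|$ yields
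\[
\E\big[1.1^{|M\cap E|}\big]\le\exp\big(0.1|E|/n+n^{0.98}\big).
\]
Since $1.1^{11}>e$, we have $1.1^{1.1|E|/n+11h}\ge\exp(0.1|E|/n+h)$. Markov's inequality completes the proof.
\end{proof}

\section{Expansion and alternating cycles}\label{sec:expand}

We will apply Lemma~\ref{lem:tail} to the following sets of edges.

\begin{definition}\label{def:box}
A \emph{box} is the set of all edges between $N_D(S)$ and $N_D(T)$, where $D$ is a set of $d$ colours and the sets $S\subseteq X$, $T\subseteq Y$ have size at most $n/d$. A perfect matching $P$, not necessarily rainbow, is \emph{scattered} if every box $E$ satisfies
\[
|P\cap E|\le 1.1|E|/n+n/\sqrt d .
\]
\end{definition}

Alternating cycles are easiest to describe in a digraph. Given a perfect matching $P=\{x_vy_v:v\in[n]\}$ with $x_v\in X$ and $y_v\in Y$, let $G_P$ be the digraph on $[n]$ which has, for all $u$ and $v$, an arc $u\to v$ with the colour of $x_uy_v$. Each vertex has exactly one outgoing and one incoming arc of each colour. Walks and cycles in $G_P$ are always directed. A \emph{$D$-walk} is a walk with all its colours in $D$. A walk \emph{avoids} a set $F$ of vertices and colours if it uses no element of $F$.

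We call a vertex $z$ of $G_P$ \emph{flexible} if, for every set $F$ of at most $d/20$ vertices and colours with $z\notin F$, there is a rainbow cycle through $z$ which has length at most $2\ell$, avoids $F$, and uses only colours missing from $P$. The main result of this section is as follows.

\begin{lemma}\label{lem:cycles}
If $P$ is scattered and misses at least $2d$ colours, then all but at most $2n/d^{1/3}$ vertices of $G_P$ are flexible.
\end{lemma}

We first show that two steps from a moderately large set cannot be confined to half of the vertices. The proof replaces both sets by small random samples, which define a box.

\begin{lemma}\label{lem:twostep}
Let $P$ be scattered, let $D$ be a set of $d$ colours, and let $S,R\subseteq[n]$ satisfy $|S|\ge n/d^{1/3}$ and $|R|\le n/2$. Then at most $\frac23d^2|S|$ of the $D$-walks of length two in $G_P$ start in $S$ and end in $R$.
\end{lemma}

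\begin{proof}
By enlarging $R$ we may assume that $|R|=\lfloor n/2\rfloor$. Let $f(v)$ count the arcs from $S$ to $v$ with colour in $D$, and let $g(v)$ count those from $v$ to $R$. We have to bound $\sum_vf(v)g(v)$.

Choose $s=\lfloor|S|/(10d)\rfloor$ vertices from $S$ and $r=\lfloor|R|/(10d)\rfloor$ vertices from $R$, all uniformly and independently. Using only arcs with colour in $D$, let $A$ be the out-neighbourhood of the first sample and $B$ the in-neighbourhood of the second. The set $\{x_uy_v:u\in B,\ v\in A\}$ is a box with at most $d^2sr$ edges, and exactly $|A\cap B|$ of them lie in $P$. So, for every outcome,
\[
|A\cap B|\le 1.1d^2sr/n+n/\sqrt d .
\]
On the other hand, as $sf(v)/|S|\le 1/10$, we have
\[
\Prob(v\in A)=1-\big(1-f(v)/|S|\big)^s\ge0.95\,sf(v)/|S|,
\]
and similarly $\Prob(v\in B)\ge0.95\,rg(v)/|R|$. By independence, $\E|A\cap B|\ge0.9\frac{sr}{|S||R|}\sum_vf(v)g(v)$. Combining the two bounds and using $sr\ge|S||R|/(400d^2)$, we obtain
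\[
\frac{0.9}{d^2|S|}\sum_vf(v)g(v)\le\frac{1.1|R|}n+\frac{400n}{\sqrt d\,|S|}\le0.55+\frac{400}{d^{1/6}}\le0.6 .\qedhere
\]
\end{proof}

Next we pass from large sets to single vertices.

\begin{lemma}\label{lem:reach}
Let $P$ be scattered and let $D$ be a set of $d$ colours. Then all but at most $n/d^{1/3}$ vertices $z$ of $G_P$ have the following property. For every set $F$ of at most $d/20$ vertices and colours with $z\notin F$, more than $n/2$ vertices can be reached from $z$ by a rainbow $D$-walk of length $\ell$ which avoids $F$.
\end{lemma}

\begin{proof}
Let $Z_0$ be the set of vertices without this property, and suppose that $|Z_0|>n/d^{1/3}$. For each $z\in Z_0$ choose a set $F_z$ for which the property fails. Call a walk \emph{admissible} if it is a rainbow $D$-walk which starts at some $z\in Z_0$ and avoids $F_z$. For $Z\subseteq Z_0$, let $R_t(Z)$ be the set of final vertices of the admissible walks of length $t$ starting in $Z$. We claim that, for $0\le t\le\ell-2$,
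\begin{equation}\label{eq:grow}
|R_t(Z)|\ge n/d^{1/3}\quad\Longrightarrow\quad|R_{t+2}(Z)|>n/2 .
\end{equation}
Each element of $F_z$, and each colour already used, rules out at most one next arc. So by~\eqref{eq:ell}, an admissible walk of length less than $\ell$ has at least $d-d/20-\ell\ge0.9d$ admissible extensions by one arc. Fix one admissible walk of length $t$ from $Z$ to each vertex of $S=R_t(Z)$, and extend it twice in all possible ways. This gives at least $0.81d^2|S|$ different $D$-walks of length two from $S$ to $R_{t+2}(Z)$, and~\eqref{eq:grow} follows from Lemma~\ref{lem:twostep}.

Let $j=\lceil\log n/\log b\rceil$, so that $\ell=2j+2$. We find sets $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_j$ with
\[
|Z_i|\le\lceil n/b^i\rceil\qquad\text{and}\qquad|R_{2i+2}(Z_i)|>n/2 .
\]
For $i=0$ this follows from~\eqref{eq:grow}, since $R_0(Z_0)=Z_0$. Given $Z_i$ with $i<j$, split it into $b$ parts of size at most $\lceil n/b^{i+1}\rceil$. One part, which we take as $Z_{i+1}$, satisfies $|R_{2i+2}(Z_{i+1})|\ge n/(2b)\ge n/d^{1/3}$, and so $|R_{2i+4}(Z_{i+1})|>n/2$ by~\eqref{eq:grow}.

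The set $Z_j$ consists of a single vertex $z$, and $|R_\ell(\{z\})|>n/2$. This contradicts the choice of $F_z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
Take disjoint sets $D_1$ and $D_2$, each consisting of $d$ colours missing from $P$. Exchanging $X$ and $Y$ keeps $P$ scattered and reverses every arc of $G_P$, so Lemma~\ref{lem:reach} also holds for walks which end at $z$. Apply it forwards with $D_1$ and backwards with $D_2$, and let $z$ be any vertex outside the two exceptional sets.

Let $F$ be as in the definition of flexibility. Two subsets of $[n]$ of size more than $n/2$ must meet. So for some vertex $v$ there are a rainbow $D_1$-walk from $z$ to $v$ and a rainbow $D_2$-walk from $v$ to $z$, both of length $\ell$ and avoiding $F$. Together they form a closed rainbow walk of length $2\ell$, and this contains a cycle through $z$. Hence $z$ is flexible.
\end{proof}

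\section{Large rainbow matchings}\label{sec:final}

The edges with repeated colours in a perfect matching need not correspond to flexible vertices. We get around this by removing such an edge along a triangle in $G_P$, whose colours can be chosen to be typical.

\begin{lemma}\label{lem:augment}
If $P$ is scattered and misses at least $2d$ colours, then there is a perfect matching $P'$ which has more colours than $P$ and satisfies $|P'\setminus P|\le d$.
\end{lemma}

\begin{proof}
For each colour on $P$, choose one vertex $v$ of $G_P$ such that $x_vy_v$ has this colour, and call $v$ its \emph{representative}. As $P$ has fewer than $n$ colours, some vertex $z$ is not a representative. Call a colour \emph{good} if it is missing from $P$ or its representative is flexible. By Lemma~\ref{lem:cycles}, all but at most $2n/d^{1/3}$ colours are good.

Choose $u,v\in[n]$ uniformly and independently. The colours of the arcs $z\to u$, $u\to v$ and $v\to z$ are uniformly distributed and pairwise independent. So with probability at least $1-6/n-6/d^{1/3}>0$, the vertices $z,u,v$ are distinct and the three colours are distinct and good. Fix such a triangle as our first cycle.

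We add up to three further cycles by considering the colours of the triangle in turn. If a colour is missing from $P$, or its representative lies on a cycle already chosen, we do nothing. Otherwise we add a cycle through its representative, using the definition of flexibility with $F$ the set of all vertices and colours on the cycles already chosen. This is allowed, since $|F|\le6+8\ell\le d/20$ by~\eqref{eq:ell}.

The resulting cycles are vertex-disjoint. Let $U$ be the set of their vertices, so $|U|\le3+6\ell\le d$. Form a perfect matching $P'$ from $P$ by deleting $x_py_p$ for each $p\in U$, and adding $x_py_q$ for each arc $p\to q$ of the cycles. The $|U|$ added edges have distinct colours, and each of these colours is missing from $P$ or has its representative in $U$. In addition, $P'$ keeps every colour whose representative lies outside $U$. Since $z\in U$, at most $|U|-1$ representatives lie in $U$. Therefore $P'$ has more colours than $P$.
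\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
There are at most $n^d(ed)^{2n/d}=\exp(o(n/\sqrt d))$ boxes. By Lemma~\ref{lem:tail} with $h=n/(22\sqrt d)$ and the union bound, some $M\in\M_m$ satisfies
\[
|M\cap E|\le1.1|E|/n+n/(2\sqrt d)
\]
for every box $E$. Consequently, every perfect matching with at most $n/(2\sqrt d)$ edges outside $M$ is scattered.

Extend $M$ arbitrarily to a perfect matching, and apply Lemma~\ref{lem:augment} repeatedly for as long as at least $2d$ colours are missing. We begin with at least $m$ colours and gain one at each step, so there are at most $n-m$ steps. Hence every matching that arises has at most $(d+1)(n-m)\le n/(2\sqrt d)$ edges outside $M$. It is therefore scattered, as the lemma requires.

We end with a perfect matching that has more than $n-2d$ colours. Keeping one edge of each colour gives a rainbow matching with at least $n-2001\log n/\log\log n$ edges.
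\end{proof}

\section{Concluding remarks}

The size of the error term is decided by Lemma~\ref{lem:reach}. With $d$ missing colours, the walks found there have length of order $\log n/\log d$. They must use only a small fraction of these colours, and this forces $d\log d$ to be at least of order $\log n$. The same constraint appears in~\cite{KPSY}. We have made no attempt to optimise the constants.

Our proof uses throughout that every colour meets every vertex, whereas the method of~\cite{KPSY} applies to all sufficiently pseudorandom coloured bipartite graphs. It would be interesting to extend Lemma~\ref{lem:lower} to that setting, as a step towards similarly short proofs of the results in~\cite{KPSY} on Latin arrays and Steiner triple systems.

\end{document}
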